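\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\DeclareMathOperator{\Exp}{{\mathbb E}}
\newcommand{\Real}{{\mathbb R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{An Elementary Proof of the Capacity Region of the Gaussian Weak
Interference Channel with Degraded Message Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter that knows its neighbor's message can help to deliver that
message and can also precode against it. For the two-user Gaussian
interference channel with weak interference, this strategy is known to
achieve the capacity region. We give a short, self-contained proof of both
halves of this theorem. In the converse, the entropy power inequality is
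replaced by the fact that conditioning reduces entropy, applied to
exchangeable noisy copies of the codeword. In the achievability proof, the
dirty paper coding theorem is replaced by a comparison of the volumes of two
balls. Neither half needs single-letterization or typical sequences.
\end{abstract}

\section{Introduction}

In an interference channel with degraded message sets (IFC-DMS), also called
a cognitive radio channel \cite{DMT}, one of two transmitters knows both
messages. Wu, Vishwanath and Arapostathis \cite{WVA}, and independently
Jovi\v{c}i\'{c} and Viswanath \cite{JV}, determined the capacity region of
the Gaussian IFC-DMS when the informed transmitter causes weak interference.

Both papers obtain achievability from Costa's dirty paper coding
\cite{Costa}. For the converse, \cite{WVA} derives a single-letter bound with
an auxiliary random variable and evaluates it with the entropy power
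inequality (EPI), while \cite{JV} appeals to the capacity region of the
multi-antenna broadcast channel \cite{WSS}. Some inequality of EPI type is
needed, since the theorem contains Bergmans' converse for the Gaussian
broadcast channel \cite{Bergmans}. Among the simplest routes to such an
inequality are those of Guo, Wu, Shamai and Verd\'u \cite{GWSV}, who
differentiate mutual information twice in the signal-to-noise ratio (SNR); of
Rioul \cite{Rioul}, who uses transport maps; and of Geng and Nair \cite{GN},
who show that an extremizer exists and is Gaussian. Rini, Tuninetti and
Devroye \cite{RTD} recover the same rate expressions from a bound that avoids
the EPI, but that bound alone does not imply the converse (see
Section~\ref{sec:main}).

In this paper we prove the theorem from the basic properties of entropy. The
converse works on whole blocks, as Bergmans' does. Its one nontrivial step is
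a known case of the EPI, which we prove by the chain rule. We observe the
codeword several times, through noises that are negatively correlated by just
enough to make the observations independent for a Gaussian input. The entropy
per observation cannot increase with the number of observations, and this is
exactly the required inequality. That monotonicity is a case of Han's
inequality \cite{Han}. The closest argument we know is due to Kamath and Nair
\cite{KN}, who use symmetry to find the strong data processing constant for
partial sums of i.i.d.\ variables. Ours can be viewed as a Gaussian form of
their idea.

For achievability we use the scaling and quantization scheme of Erez, Shamai
and Zamir \cite{ESZ}, with a Poisson process in place of their dithered
lattice, so that no theorem on good lattices is needed. Poisson codebooks
were studied for additive noise by Anantharam and Baccelli \cite{AB}, and Li
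and Anantharam \cite{LA} used Poisson processes for channels with state.

Section~\ref{sec:prelim} gives the model and lists the facts we assume.
Section~\ref{sec:main} states the results, Section~\ref{sec:proof} proves
them, and Section~\ref{sec:conclude} concludes.

\section{Notations and Preliminaries}\label{sec:prelim}

\subsection{Channel model and definitions}
Logarithms are natural, and $C(x)=\frac12\log(1+x)$. A block of $n$ channel
symbols is written as one vector in $\Real^n$. The Gaussian IFC is
\begin{equation}\label{eq:channel}
\begin{split}
Y_1&=X_1+aX_2+Z_1\,,\\
Y_2&=bX_1+X_2+Z_2\,,
\end{split}
\end{equation}
where $a,b$ are real and the noises $Z_t\sim\mathcal N(0,I_n)$ are
independent of each other and of the messages.

The messages $W_1,W_2$ are independent, and $W_t$ is uniform on a set of size
$\lceil e^{nR_t}\rceil$. The message sets are degraded: $X_1$ is a function
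of $(W_1,W_2)$, and $X_2$ is a function of $W_2$. The inputs satisfy
$\Exp\norm{X_t}^2\le nP_t$, and receiver $t$ estimates $W_t$ from $Y_t$. A
pair $(R_1,R_2)$ of nonnegative rates is \emph{achievable} if both average
error probabilities can be made to vanish as $n\to\infty$. The \emph{capacity
region} is the closure of the set of achievable pairs.

\subsection{Standard facts}
We use the chain rule, the fact that conditioning reduces entropy, the data
processing inequality, Fano's inequality, and the formula for the entropy of
a Gaussian vector \cite{CT}. We also use the maximum entropy bound \cite{CT}:
if $A$ is independent of $Z\sim\mathcal N(0,I_n)$, then
\begin{equation}\label{eq:maxent}
h(A+Z)-h(Z)\le n\,C\bigl(\tfrac1n\Exp\norm{A}^2\bigr)\,.
\end{equation}

A homogeneous Poisson process in $\Real^n$ is a random discrete set whose law
is invariant under translations and rotations. The number of its points in a
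ball is Poisson distributed, with mean proportional to the volume of the
ball.

\section{Main results}\label{sec:main}

For $0\le q\le P_1$, define
\begin{equation*}
Q(q)=b^2P_1+P_2+2\abs{b}\sqrt{(P_1-q)P_2}\,.
\end{equation*}
The following is \cite[Theorem III.5]{WVA}, with $q=\alpha P_1$.

\begin{thm}\label{thm:main}
Let $a$ be arbitrary and $\abs{b}\le1$. The capacity region of the Gaussian
IFC-DMS consists of the rate pairs that satisfy
\begin{equation}\label{eq:region}
R_1\le C(q)\,,\qquad R_2\le C(Q(q))-C(b^2q)
\end{equation}
for some $q\in[0,P_1]$.
\end{thm}

The proof is in Sections~\ref{sec:ach} and~\ref{sec:conv}. The codes we
construct meet the power constraints for every message pair. The converse
holds for arbitrary codes, even if the constraints hold only on average and
in the limit. Exchanging the users gives the region when transmitter~2 is the
informed one and $\abs{a}\le1$.

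The outer bound in \cite[eq.~(7)]{RTD} is not enough for this theorem. When
$P_1>0=P_2$ and $0<\abs{b}<1$, it admits the pair
$(C(P_1)-C(b^2P_1),\,C(b^2P_1))$, by taking $X_1$ Gaussian. In
\eqref{eq:region}, that value of $R_2$ forces $q=0$ and hence $R_1=0$.

In \cite{WVA} the Gaussian converse is deduced from a statement about
discrete memoryless channels of \emph{type C}, those for which
\begin{equation*}
p(y_2|x_1,x_2)=\sum_{y_1}p(y_1|x_1,x_2)\,\kappa(y_2|x_2,y_1)
\end{equation*}
for some transition matrix $\kappa$. Theorem III.4 of the 2006 preprint
asserts that their capacity region is the union of the single-letter regions
\begin{equation}\label{eq:dm}
R_1\le I(X_1;Y_1|U,X_2)\,,\qquad R_2\le I(U,X_2;Y_2)\,.
\end{equation}
Our proof does not pass through that statement. We do not reprove it, because
its achievability half fails as printed.

\begin{prop}\label{prop:dm}
There is a binary type C channel for which a pair satisfying \eqref{eq:dm}
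lies outside the capacity region.
\end{prop}

The example is in Section~\ref{sec:dm}. The achievability argument for
\eqref{eq:dm} in \cite{WVA} needs the further condition
$I(U,X_2;Y_2)\le I(U,X_2;Y_1)$, which type C does not imply. The Gaussian
theorem is unaffected, since \cite{WVA} uses only the converse half to prove
it.

\section{Proofs}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}: achievability}\label{sec:ach}

Fix $0<q<P_1$ and a real $\gamma$ with $q+\gamma^2<P_1$. The transmitters
will send $X_1=T+\gamma G$ and $X_2=\sqrt{P_2}\,G$, where $G$ carries $W_2$.
Then
\begin{equation*}
Y_1=T+cG+Z_1\,,\qquad Y_2=dG+bT+Z_2\,,
\end{equation*}
with $c=\gamma+a\sqrt{P_2}$ and $d=b\gamma+\sqrt{P_2}$. Put
\begin{equation*}
\nu=1+b^2q\,,\qquad \lambda=\frac{q}{1+q}\,,\qquad \mu=\frac{d}{d^2+\nu}\,,
\end{equation*}
and take any $R_1<r_1<C(q)$ and $R_2<r_2<C(d^2/\nu)$. (If $d=0$, take $R_2=0$
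and ignore receiver~2.)

\emph{Code Generation:} For each $w_2$, draw $G(w_2)$ uniformly from the ball
of radius $\sqrt n$ about the origin. For each $w_1$, draw a homogeneous
Poisson process $\Lambda(w_1)$ that has on average $n$ points in a ball of
radius $\sqrt{nq}$. All draws are independent.

\emph{Encoding:} Given $(w_1,w_2)$, let $G=G(w_2)$, let $U$ be the point of
$\Lambda(w_1)$ nearest to $\lambda cG$, and let $T=U-\lambda cG$.

\emph{Decoding:} Receiver~1 looks for the unique $w$ such that $\Lambda(w)$
meets the ball $B_1$ with center $\lambda Y_1$ and radius
$\sqrt{nq}\,e^{-r_1}$. Receiver~2 looks for the unique $w$ such that $G(w)$
lies in the ball $B_2$ with center $\mu Y_2$ and radius $\sqrt n\,e^{-r_2}$.

\emph{Error Analysis:} Given $G$, the vector $T$ is distributed as the point
of $\Lambda(w_1)$ nearest to the origin. Thus $T,G,Z_1,Z_2$ are independent
and rotation invariant, and $\Pr(\norm{T}^2>nq)=e^{-n}$. The cosine of the
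angle between any two of these vectors has second moment $1/n$. Also
$\norm{G}^2\le n$, and $\norm{Z_t}^2/n\to1$ in probability. So for fixed
reals $x,y,z$ and $\delta>0$, with probability tending to one,
\begin{equation}\label{eq:pyth}
\tfrac1n\norm{xT+yG+zZ_t}^2\le x^2q+y^2+z^2+\delta\,.
\end{equation}
Apply this to
\begin{align*}
U-\lambda Y_1&=(1-\lambda)T-\lambda Z_1\,,\\
G-\mu Y_2&=(1-\mu d)G-\mu bT-\mu Z_2\,.
\end{align*}
Since
\begin{align*}
(1-\lambda)^2q+\lambda^2&=\frac{q}{1+q}<qe^{-2r_1}\,,\\
(1-\mu d)^2+\mu^2\nu&=\frac{\nu}{d^2+\nu}<e^{-2r_2}\,,
\end{align*}
we have $U\in B_1$ and $G\in B_2$ with probability tending to one.

The points that belong to wrong messages are independent of $(Y_1,Y_2)$.
Comparing volumes, the expected number of them is at most
$ne^{n(R_1-r_1)}$ in $B_1$ and at most $e^{n(R_2-r_2)}$ in $B_2$. Both bounds
tend to zero, and so do the error probabilities.

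We always have $\norm{X_2}^2\le nP_2$. By \eqref{eq:pyth}, the event
$\norm{X_1}^2>nP_1$ has vanishing probability, so we may let transmitter~1
send zero on it. For each $n$, fix a realization of the codebooks whose total
error probability is at most the average. This shows that $(R_1,R_2)$ is
achievable.

Finally let $\gamma^2\uparrow P_1-q$ with $b\gamma\ge0$. Then
$d^2+b^2q\to Q(q)$, so
\begin{equation*}
C(d^2/\nu)=C(d^2+b^2q)-C(b^2q)\to C(Q(q))-C(b^2q)\,.
\end{equation*}
Taking the closure gives all of \eqref{eq:region}, including $q=0$ and
$q=P_1$. If $P_1=0$, the same argument applies with $T=0$, $q=\gamma=0$ and
receiver~1 ignored. \hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:main}: converse}\label{sec:conv}

We need one lemma. It says that an input that conveys as much information as
a Gaussian input at one SNR conveys at least as much as that input at every
lower SNR.

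\begin{lem}\label{lem:key}
Let $(X,W)$ take finitely many values, with $X\in\Real^n$, and let
$Z\sim\mathcal N(0,I_n)$ be independent of $(X,W)$. Put
\begin{equation*}
F(s)=\tfrac1n I(X;\sqrt s\,X+Z\,|\,W)\,,
\end{equation*}
and define $q\ge0$ by $F(1)=C(q)$. Then $F(s)\ge C(sq)$ for $0\le s\le1$.
\end{lem}

\begin{IEEEproof}
Fix an integer $m\ge1$ and let $\sigma^2=m(1+q)$. For $1\le k\le m$ put
\begin{equation*}
s_k=\frac{k}{\sigma^2-kq}\,,\qquad\text{so that } s_m=1\,.
\end{equation*}
The $k\times k$ matrix $(\sigma^2\delta_{ij}-q)$ has eigenvalues $\sigma^2$
($k-1$ times) and $\sigma^2-kq>0$, so its determinant is
$\sigma^{2k}/(1+s_kq)$. Take centered, jointly Gaussian vectors
$N_1,\dots,N_m$, independent of $(X,W)$, with
\begin{equation*}
\Exp[N_iN_j^{\mathsf T}]=(\sigma^2\delta_{ij}-q)I_n\,.
\end{equation*}
Let $V_j=X+N_j$, and write $V^k=(V_1,\dots,V_k)$ and $N^k=(N_1,\dots,N_k)$.

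The average $\bar N$ of $N_1,\dots,N_k$ has covariance $I_n/s_k$. By symmetry
it is uncorrelated with the differences $N_j-\bar N$, $j\le k$, and hence
independent of them. Observing $V^k$ is the same as observing $X+\bar N$ and
these differences. Therefore $I(X;V^k|W)=nF(s_k)$. Adding
$h(V^k|X,W)=h(N^k)$, which the determinant gives, we get
\begin{equation}\label{eq:identity}
\frac{h(V^k|W)}{nk}
=\frac{F(s_k)-C(s_kq)}{k}+\frac12\log(2\pi e\sigma^2)\,.
\end{equation}

The $V_j$ are exchangeable given $W$, so
\begin{align*}
h(V_{j+1}|V^j,W)&\le h(V_{j+1}|V_2,\dots,V_j,W)\\
&=h(V_j|V^{j-1},W)\,.
\end{align*}
By the chain rule, the left side of \eqref{eq:identity} is thus nonincreasing
in $k$. The first term on the right vanishes at $k=m$. Hence
$F(s_k)\ge C(s_kq)$ for all $k\le m$.

We have $s_k=\theta/(1+q-\theta q)$ with $\theta=k/m$, and these numbers are
dense in $[0,1]$ as $k$ and $m$ vary. Since $F$ is nondecreasing by data
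processing and $C$ is continuous, approximation from below gives the claim
for every $s>0$. The case $s=0$ is trivial.
\end{IEEEproof}

Now consider a sequence of codes with vanishing error probabilities. For each
of them, define $F$ and $q$ as in the lemma, with $(X,W)=(X_1,W_2)$. The
messages are independent and $W_2$ determines $X_2$, so Fano's inequality
gives
\begin{equation}\label{eq:R1}
nR_1-o(n)\le I(W_1;Y_1|W_2)\le nF(1)=nC(q)\,.
\end{equation}

Let $M=\Exp[X_1|W_2]$. Then
\begin{align*}
nC(q)&=h(X_1-M+Z_1|W_2)-h(Z_1)\\
&\le nC\bigl(\tfrac1n\Exp\norm{X_1-M}^2\bigr)\,,
\end{align*}
by dropping the conditioning and using \eqref{eq:maxent}. Thus
\begin{equation*}
\Exp\norm{M}^2=\Exp\norm{X_1}^2-\Exp\norm{X_1-M}^2\le n(P_1-q)\,,
\end{equation*}
and in particular $q\le P_1$. By the Cauchy--Schwarz inequality,
\begin{equation*}
\abs{\Exp\ip{X_1}{X_2}}=\abs{\Exp\ip{M}{X_2}}\le n\sqrt{(P_1-q)P_2}\,,
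\end{equation*}
so $\Exp\norm{bX_1+X_2}^2\le nQ(q)$. Fano's inequality, \eqref{eq:maxent} and
Lemma~\ref{lem:key} with $s=b^2\le1$ now give
\begin{align}
nR_2-o(n)&\le h(Y_2)-h(Y_2|W_2)\nonumber\\
&=h(Y_2)-h(Z_2)-nF(b^2)\nonumber\\
&\le nC(Q(q))-nC(b^2q)\,.\label{eq:R2}
\end{align}
Divide \eqref{eq:R1} and \eqref{eq:R2} by $n$ and pass to a subsequence along
which $q$ converges. This yields \eqref{eq:region}, and the limit is the same
if $P_t$ is replaced by $P_t+o(1)$. The union of the sets \eqref{eq:region}
over $q\in[0,P_1]$ is closed, so it contains the capacity region.
\hfill\IEEEQED

\subsection{Proof of Proposition~\ref{prop:dm}}\label{sec:dm}

Let the inputs be bits and let $Y_2=X_2$. Let $Y_1=X_1$ if $X_2=0$, and let
$Y_1$ be a fresh fair bit if $X_2=1$. This channel is of type C. With
constant $U$ and independent uniform inputs, \eqref{eq:dm} admits the pair
$(\frac12\log2,\log2)$.

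Consider codes with vanishing error probabilities. Write $S^n$ for the input
of transmitter~2 and $L^n$ for the output at receiver~1. Since $S^n$ is
independent of $W_1$, Fano's inequality gives
\begin{align*}
&n(R_1+R_2)-o(n)\le I(W_1;L^n)+H(S^n)\\
&\qquad\le n\log2+H(S^n|W_1)-H(L^n|W_1)\\
&\qquad= n\log2+\sum_{i=1}^n\bigl(H(S_i|A_i)-H(L_i|A_i)\bigr)\,,
\end{align*}
where $A_i=(W_1,L^{i-1},S_{i+1},\dots,S_n)$. The last line telescopes, by
replacing $S_i$ with $L_i$ one coordinate at a time.

Given a value of $A_i$, suppose that $S_i=1$ with probability $p$. Then each
value of $L_i$ has probability at least $p/2$. With $H_b$ the binary entropy
function, it follows that
\begin{equation*}
R_1+R_2\le\log2+\max_{0\le p\le1}\bigl(H_b(p)-H_b(p/2)\bigr)\,.
\end{equation*}
By strict concavity, $H_b(p/2)>\frac12H_b(p)$ for $p>0$. The maximum is
therefore less than $\frac12\log2$, which excludes the pair above.
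\hfill\IEEEQED

\section{Conclusions and Future Work}\label{sec:conclude}

We have derived the capacity region of the Gaussian IFC-DMS with weak
interference from a volume count and the entropy identity
\eqref{eq:identity}. The region and the statement of Lemma~\ref{lem:key} were
known, and the contribution is the proof. A natural question is whether
exchangeable observations with matrix-valued correlations give an equally
short converse for channels with several antennas.

\end{document}
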